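\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\XX{\mathcal{X}}
\def\MM{\mathcal{M}}
\def\EE{\mathcal{E}}
\def\UU{\mathcal{U}}
\def\NN{\mathcal{N}}
\def\hh{\underline{h}}
\def\diam{\mathrm{diam}}
\def\mdim{\mathrm{mdim}}

\title[A short proof of variational principles]{A short proof of the variational principles for metric mean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Shi's theorem that metric mean dimension is the growth rate of the supremum of Brin-Katok local entropy over ergodic measures. It uses no partitions, no local entropy theory and no ergodic theorem. With one application of Kingman's theorem, the same argument yields the variational principles for lower Brin-Katok local entropy, Katok's entropy and Shapira's entropy.
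\end{abstract}

\maketitle

\section{Introduction}

Metric mean dimension measures how fast the entropy of a dynamical system at scale $\epsilon$ grows as $\epsilon\to0$. It goes back to Lindenstrauss and Weiss \cite{LW}, who used it to bound Gromov's mean dimension \cite{Gro}. Lindenstrauss and Tsukamoto \cite{LT} computed it from the rate distortion functions of invariant measures, and Velozo and Velozo \cite{VV} gave a formula involving Katok's entropy. Gutman and \'Spiewak \cite[Problem 3]{GS} asked for a formula involving the Brin-Katok local entropy of ergodic measures. Shi \cite[Theorem 5.2]{Shi} proved it, after first establishing variational principles for Shapira's entropy and for Katok's entropy. His proof rests on the local variational principle for open covers \cite{GW} in its ergodic form \cite{HMRY}, on two theorems of Shapira \cite{Sha}, and on the Shannon-McMillan-Breiman theorem. The unified treatment of Yang, Chen and Zhou \cite{YCZ} also relies on local entropy theory. Recently Shi \cite{Shi26} obtained the formula for lower Brin-Katok local entropy, by reducing it to the principle for Katok's entropy in \cite{Shi}.

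The purpose of this note is to prove the Brin-Katok formula without any of these tools. The quantity $-\log\mu(B_n(x,\epsilon))$ is awkward because the same measure serves both to weigh the ball and to choose its center. We separate the two roles: the ball is weighed by an auxiliary measure $q$, we average over $x$ with respect to $\mu$, and we minimize over $q$. The resulting function of $\mu$ is upper semicontinuous and convex, so it is largest at an ergodic measure, and Jensen's inequality bounds its maximum from below. The whole proof is in Section \ref{sec:BK}. In Section \ref{sec:other}, one more lemma gives the other variational principles of \cite{Shi} and that of \cite{Shi26}.

The variational principles themselves are not new, and several of our ingredients are borrowed. Minus the logarithm of the measure of a distortion ball is the ideal code length of lossy data compression; see Kontoyiannis and Zhang \cite{KZ}. The function we maximize is an analogue of Romagnoli's entropy of a cover \cite{Rom}, which is known to be upper semicontinuous and affine \cite{HYZ}. The invariant measure is built by the method of Misiurewicz \cite{Mis}, which was applied to mean dimension in \cite{LT} and more recently in \cite{LPSS}. Lemma \ref{lem:pointwise} is a variant of Kieffer's sample converse \cite{Kie}. Our contribution is the direct route that these ideas provide when combined.

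\section{Preliminaries}

\subsection{Metric mean dimension}
Throughout, $(\XX,d,T)$ is a topological dynamical system: $(\XX,d)$ is a nonempty compact metric space and $T:\XX\to\XX$ is continuous. We do not need $T$ to be invertible. Put
$$
d_n(x,y)=\max_{0\le i<n}d(T^ix,T^iy),\qquad B_n(x,\epsilon)=\{y\in\XX: d_n(x,y)<\epsilon\}.
$$
A set is {\it $(n,\epsilon)$-separated} if its distinct points are at $d_n$-distance greater than $\epsilon$. Let $s_n(\epsilon)$ be the largest cardinality of such a set. By maximality, $\XX$ is covered by $s_n(\epsilon)$ closed $d_n$-balls of radius $\epsilon$. Let
$$
S(\epsilon)=\limsup_{n\to\infty}\frac1n\log s_n(\epsilon).
$$
The {\it upper} and {\it lower metric mean dimensions} are
$$
\overline{\mdim}_M(\XX,d,T)=\limsup_{\epsilon\to0}\frac{S(\epsilon)}{\log\frac1\epsilon},\qquad
\underline{\mdim}_M(\XX,d,T)=\liminf_{\epsilon\to0}\frac{S(\epsilon)}{\log\frac1\epsilon}.
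$$
Neither changes if $S(\epsilon)$ is replaced by $S(c\epsilon)$ for a constant $c>0$.

\subsection{Invariant measures}
Let $\MM_T(\XX)$ be the set of $T$-invariant Borel probability measures, with the weak$^*$ topology. It is nonempty, compact and convex, and its set of extreme points is the set $\EE_T(\XX)$ of ergodic measures \cite[Section 6.2]{Wal}. We use three textbook facts.
\begin{itemize}
\item If $f$ is bounded and upper semicontinuous on $\XX$, then $\nu\mapsto\int f\,d\nu$ is upper semicontinuous on the space of probability measures.
\item For any probability measures $\sigma_N$, every limit point of the sequence $\frac1N\sum_{i<N}T^i_*\sigma_N$ is invariant \cite[Theorem 6.9]{Wal}.
\item An upper semicontinuous convex real function on a nonempty compact convex subset of a locally convex Hausdorff space attains its maximum at an extreme point (Bauer's maximum principle \cite[Theorem 7.69]{AB}).
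\end{itemize}

\subsection{Brin-Katok local entropy}
For $\mu\in\EE_T(\XX)$, following \cite{BK}, put
$$
h^{BK}_\mu(x,\epsilon)=\limsup_{n\to\infty}-\frac1n\log\mu(B_n(x,\epsilon)).
$$
Since $B_{n+1}(x,\epsilon)\subset T^{-1}B_n(Tx,\epsilon)$, we have $h^{BK}_\mu(Tx,\epsilon)\le h^{BK}_\mu(x,\epsilon)$. By ergodicity this function is almost everywhere equal to a constant, the {\it Brin-Katok local entropy} $h^{BK}_\mu(\epsilon)$. Using $\liminf$ instead, we get the {\it lower Brin-Katok local entropy} $\hh^{BK}_\mu(\epsilon)$.

\subsection{Katok's entropy and Shapira's entropy}
These notions appear only in Section \ref{sec:other}. Let $\mu\in\EE_T(\XX)$ and $\delta\in(0,1)$. Write $N^\delta_\mu(n,\epsilon)$ for the least number of balls $B_n(x,\epsilon)$ needed to cover a set of measure greater than $\delta$. For a finite open cover $\UU$, write $\NN_\mu(\UU^n,\delta)$ for the least number of members of $\UU^n=\bigvee_{i<n}T^{-i}\UU$ needed to cover a set of measure at least $\delta$. {\it Katok's entropy} \cite{Kat} and {\it Shapira's entropy} \cite{Sha} are
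$$
h^K_\mu(\epsilon,\delta)=\limsup_{n\to\infty}\frac{\log N^\delta_\mu(n,\epsilon)}{n},\qquad
h^S_\mu(\UU)=\limsup_{n\to\infty}\frac{\log\NN_\mu(\UU^n,\delta)}{n}.
$$
The {\it lower Katok's entropy} $\hh^K_\mu(\epsilon,\delta)$ is defined with $\liminf$. Shapira showed that the second $\limsup$ is a limit and does not depend on $\delta$. We will not use this, and the reader may regard $\delta$ as fixed.

\section{Variational principle I: Brin-Katok entropy}\label{sec:BK}

Fix $\epsilon>0$. For $x\in\XX$ and a Borel probability measure $q$ on $\XX^n$, put
$$
V_n(x)=\prod_{i=0}^{n-1}B_1(T^ix,\epsilon)\subset\XX^n,\qquad
L_q(x)=-\log q(V_n(x))\in[0,\infty].
$$
If $x_j\to x$, then each point of $V_n(x)$ lies in $V_n(x_j)$ for all large $j$. So $L_q$ is upper semicontinuous by Fatou's lemma. We call $q$ a {\it code of length $n$} if $L_q$ is bounded. Directly from the definition, for probability measures $p,p'$ on $\XX^m$ and $q$ on $\XX^n$,
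\begin{align}
L_{p\times q}&=L_p+L_q\circ T^m,\label{eq:product}\\
L_{(p+p')/2}&\le\min\{L_p,L_{p'}\}+\log2.\label{eq:mix}
\end{align}
We write $q^k$ for the $k$-fold product of $q$. Let $\lambda$ be the uniform measure on a finite set $A\subset\XX$ that meets every ball $B_1(x,\epsilon)$, and let $C=\log\sharp A$. Then $L_{\lambda^n}\le Cn$, so $\lambda^n$ is a code. For $\mu\in\MM_T(\XX)$, define
$$
\Phi_\epsilon(\mu)=\inf\Big\{\frac1n\int L_q\,d\mu:\ n\ge1,\ q\text{ is a code of length }n\Big\}\in[0,C].
$$

\begin{lem}\label{lem:ergodic}
The function $\Phi_\epsilon$ attains its maximum over $\MM_T(\XX)$ at an ergodic measure.
\end{lem}
\begin{proof}
As an infimum of upper semicontinuous functions, $\Phi_\epsilon$ is upper semicontinuous. By Bauer's principle it suffices to show that it is convex. Let $\mu=t\mu'+(1-t)\mu''$ with $\mu',\mu''\in\MM_T(\XX)$ and $0\le t\le1$. Let $p$ and $q$ be codes of lengths $m$ and $n$. Then $\frac12(p^{kn}+q^{km})$ is a code of length $kmn$. By \eqref{eq:mix}, \eqref{eq:product} and invariance,
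\begin{align*}
\Phi_\epsilon(\mu)&\le\frac1{kmn}\Big(t\int L_{p^{kn}}\,d\mu'+(1-t)\int L_{q^{km}}\,d\mu''+\log2\Big)\\
&=\frac tm\int L_p\,d\mu'+\frac{1-t}n\int L_q\,d\mu''+\frac{\log2}{kmn}.
\end{align*}
Now let $k\to\infty$ and take the infimum over $p$ and $q$.
\end{proof}

\begin{lem}\label{lem:large}
There is $\mu\in\MM_T(\XX)$ with $\Phi_\epsilon(\mu)\ge S(2\epsilon)$.
\end{lem}
\begin{proof}
Let $\sigma_N$ be the uniform measure on an $(N,2\epsilon)$-separated set $E_N$ of cardinality $s_N(2\epsilon)$, and let $\nu_N=\frac1N\sum_{i<N}T^i_*\sigma_N$. Choose a subsequence along which $\frac1N\log\sharp E_N\to S(2\epsilon)$ and $\nu_N$ converges. The limit $\mu$ is invariant.

Let $p$ be a code of length $M\ge N$. The sets $V_M(x)$, $x\in E_N$, are pairwise disjoint, so $\int p(V_M(x))\,d\sigma_N(x)\le1/\sharp E_N$. By Jensen's inequality,
$$
\log\sharp E_N\le\int L_p\,d\sigma_N.
$$
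Given a code $q$ of length $n$, apply this to $p=\lambda^r\times q^k$, where $k=\lceil N/n\rceil$ and $0\le r<n$. By \eqref{eq:product},
$$
\log\sharp E_N\le Cn+\sum_{j=0}^{k-1}\int L_q\circ T^{r+jn}\,d\sigma_N.
$$
Sum over $r$. Each exponent $0,1,\dots,kn-1$ occurs once, and $N\le kn<N+n$. Hence
$$
n\log\sharp E_N\le Cn^2+n\sup L_q+N\int L_q\,d\nu_N.
$$
Divide by $nN$ and let $N\to\infty$ along the subsequence. Since $L_q$ is bounded and upper semicontinuous, we get $S(2\epsilon)\le\frac1n\int L_q\,d\mu$.
\end{proof}

\begin{lem}\label{lem:BK}
Every $\mu\in\EE_T(\XX)$ satisfies $\Phi_\epsilon(\mu)\le h^{BK}_\mu(\epsilon)\le S(\frac\epsilon3)$.
\end{lem}
\begin{proof}
Let $\pi_n(x)=(x,Tx,\dots,T^{n-1}x)$ and $\mu_n=(\pi_n)_*\mu$. Then
\begin{equation}\label{eq:ball}
L_{\mu_n}(x)=-\log\mu(B_n(x,\epsilon)).
\end{equation}
By \eqref{eq:mix}, the measure $\frac12(\mu_n+\lambda^n)$ is a code, and
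$$
\Phi_\epsilon(\mu)\le\int\min\Big\{-\frac1n\log\mu(B_n(x,\epsilon)),\,C\Big\}\,d\mu(x)+\frac{\log2}n.
$$
The integrands are bounded by $C$, so the reverse Fatou lemma gives the first inequality.

The second is a standard Borel-Cantelli argument. Cover $\XX$ by $s_n=s_n(\frac\epsilon3)$ closed $d_n$-balls of radius $\frac\epsilon3$, and let
$$
G_n=\{x\in\XX:\mu(B_n(x,\epsilon))<n^{-2}s_n^{-1}\}.
$$
A ball of the cover that contains a point $x\in G_n$ lies in $B_n(x,\epsilon)$, so its measure is less than $n^{-2}s_n^{-1}$. Thus $\mu(G_n)\le n^{-2}$, and almost every $x$ belongs to only finitely many $G_n$. For such $x$ we have $h^{BK}_\mu(x,\epsilon)\le S(\frac\epsilon3)$.
\end{proof}

We can now prove \cite[Theorem 5.2]{Shi}.

\begin{thm}\label{thm:BK}
For every topological dynamical system $(\XX,d,T)$ and every $\epsilon>0$,
$$
S(2\epsilon)\le\sup_{\mu\in\EE_T(\XX)}h^{BK}_\mu(\epsilon)\le S(\tfrac\epsilon3).
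$$
Consequently,
$$
\overline{\mdim}_M(\XX,d,T)=\limsup_{\epsilon\to0}\frac1{\log\frac1\epsilon}\sup_{\mu\in\EE_T(\XX)}h^{BK}_\mu(\epsilon)
$$
and
$$
\underline{\mdim}_M(\XX,d,T)=\liminf_{\epsilon\to0}\frac1{\log\frac1\epsilon}\sup_{\mu\in\EE_T(\XX)}h^{BK}_\mu(\epsilon).
$$
\end{thm}
\begin{proof}
Lemmas \ref{lem:ergodic} and \ref{lem:large} give
\begin{equation}\label{eq:max}
\max_{\mu\in\EE_T(\XX)}\Phi_\epsilon(\mu)\ge S(2\epsilon).
\end{equation}
Together with Lemma \ref{lem:BK}, this proves the two inequalities. Divide them by $\log\frac1\epsilon$ and let $\epsilon\to0$.
\end{proof}

\section[Variational principle II]{Variational principle II: lower Brin-Katok, Katok's and Shapira's entropies}\label{sec:other}

Theorem \ref{thm:BK} needed only a bound on the mean of $L_q$. The remaining principles follow from a pointwise bound. We use Kingman's theorem \cite{Kin} in the following form. Let $\mu$ be ergodic, and let $f_N\ge0$ be integrable functions with $f_{M+N}\le f_M+f_N\circ T^M$. Then $f_N/N$ converges almost everywhere to $\inf_N\frac1N\int f_N\,d\mu$.

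\begin{lem}\label{lem:pointwise}
Let $\mu\in\EE_T(\XX)$, and for each $n\ge1$ let $q_n$ be a Borel probability measure on $\XX^n$. Then
$$
\liminf_{n\to\infty}\frac1nL_{q_n}(x)\ge\Phi_\epsilon(\mu)\quad\text{for $\mu$-a.e. }x.
$$
\end{lem}
\begin{proof}
The statement does not depend on $q_1$, so we take $q_1=\lambda$. Put $c_n=\frac1{n(n+1)}$ and
$$
w_N=\sum_{n_1+\dots+n_k=N}c_{n_1}\cdots c_{n_k}\;q_{n_1}\times\dots\times q_{n_k},\qquad f_N(x)=-\log w_N(V_N(x)).
$$
The sum runs over all ordered tuples of positive integers with sum $N$. The total masses $u_N$ of $w_N$ satisfy $u_N=\sum_{n=1}^Nc_nu_{N-n}$, where $u_0=1$. Since $\sum c_n=1$, induction gives $u_N\le1$. The terms with $k=N$ and $k=1$ show, respectively, that
$$
0\le f_N\le N(C+\log2)\qquad\text{and}\qquad f_N\le L_{q_N}+\log(N(N+1)).
$$
In particular $w_N/u_N$ is a code with $L_{w_N/u_N}\le f_N$, so $\int f_N\,d\mu\ge N\Phi_\epsilon(\mu)$.

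Distinct terms of $w_M\times w_N$ are distinct terms of $w_{M+N}$. Hence $w_{M+N}\ge w_M\times w_N$, and so $f_{M+N}\le f_M+f_N\circ T^M$. By Kingman's theorem, almost everywhere
$$
\liminf_{N\to\infty}\frac{L_{q_N}}N\ge\lim_{N\to\infty}\frac{f_N}N\ge\Phi_\epsilon(\mu).\qedhere
$$
\end{proof}

The next theorem contains \cite[Theorems 3.2 and 4.2]{Shi} and \cite[Theorem 2]{Shi26}.

\begin{thm}\label{thm:other}
Let $(\XX,d,T)$ be a topological dynamical system and $\delta\in(0,1)$. Both formulas for metric mean dimension in Theorem \ref{thm:BK} remain true when $h^{BK}_\mu(\epsilon)$ is replaced by any of
$$
\hh^{BK}_\mu(\epsilon),\qquad h^K_\mu(\epsilon,\delta),\qquad\hh^K_\mu(\epsilon,\delta),\qquad\inf_{\diam(\UU)\le\epsilon}h^S_\mu(\UU).
$$
Here $\UU$ ranges over the finite open covers whose members have diameter at most $\epsilon$.
\end{thm}
\begin{proof}
By \eqref{eq:max}, it suffices to bound each quantity, for $\mu\in\EE_T(\XX)$, from below by $\Phi_{c\epsilon}(\mu)$ and from above by $S(c'\epsilon)$, where $c,c'>0$ are absolute constants.

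{\it Lower Brin-Katok local entropy.} Take $q_n=\mu_n$ in Lemma \ref{lem:pointwise}. By \eqref{eq:ball} and Lemma \ref{lem:BK},
$$
\Phi_\epsilon(\mu)\le\hh^{BK}_\mu(\epsilon)\le S(\tfrac\epsilon3).
$$

{\it Katok's entropy.} Choose a set $F_n$ of cardinality $N^\delta_\mu(n,\epsilon)$ such that $W_n=\bigcup_{y\in F_n}B_n(y,\epsilon)$ has measure greater than $\delta$. Let $q_n$ be the uniform measure on $\pi_n(F_n)$. Then $L_{q_n}\le\log N^\delta_\mu(n,\epsilon)$ on $W_n$. Let $(n_j)$ be a subsequence realizing the $\liminf$ that defines $\hh^K_\mu(\epsilon,\delta)$. The points lying in infinitely many $W_{n_j}$ form a set of measure at least $\delta$, so one of them satisfies the conclusion of Lemma \ref{lem:pointwise}. This gives the first inequality in
\begin{equation}\label{eq:Katok}
\Phi_\epsilon(\mu)\le\hh^K_\mu(\epsilon,\delta)\le h^K_\mu(\epsilon,\delta)\le S(\tfrac\epsilon2).
\end{equation}
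The last one holds because $s_n(\frac\epsilon2)$ balls $B_n(y,\epsilon)$ cover $\XX$.

{\it Shapira's entropy.} If $\diam(\UU)\le\epsilon$, then each member of $\UU^n$ lies in some $B_n(y,2\epsilon)$. Thus $\NN_\mu(\UU^n,\delta)\ge N^{\delta/2}_\mu(n,2\epsilon)$, and \eqref{eq:Katok} gives $h^S_\mu(\UU)\ge\Phi_{2\epsilon}(\mu)$. For the upper bound, let $\UU_0$ consist of the balls $B_1(y,\frac\epsilon2)$ centered at the points of a maximal $(1,\frac\epsilon4)$-separated set. Then $\diam(\UU_0)\le\epsilon$, and every closed $d_n$-ball of radius $\frac\epsilon8$ lies in a member of $\UU_0^n$. Hence $\NN_\mu(\UU_0^n,\delta)\le s_n(\frac\epsilon8)$ and $h^S_\mu(\UU_0)\le S(\frac\epsilon8)$.
\end{proof}

\section{Discussion on the earlier proofs}

The proof in \cite{Shi} passes from separated sets to open covers, then to partitions, then to Shapira's and Katok's entropies, and finally to the measures of Bowen balls. The deep steps on that route are exact identities for a prescribed open cover. We do not reprove these identities, and metric mean dimension does not require them, since it ignores a constant factor in the scale.

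Three features of $\Phi_\epsilon$ make the shorter route possible. The functions $L_q$ are semicontinuous in the direction needed in Lemma \ref{lem:large}, so no boundaries of partitions have to be controlled. Two codes can be merged at the cost of $\log2$, so the maximum principle takes the place of the ergodic decomposition. Finally, $\mu$ itself yields a code, so the comparison with Brin-Katok local entropy reduces to Fatou's lemma.

For lower Brin-Katok local entropy, the argument of \cite{Shi26} cuts typical orbits into blocks of variable length and counts the possible cuts. The measures $w_N$ of Lemma \ref{lem:pointwise} are built on the same idea of variable-length blocks. They sum over all cuts at once, which leaves the combinatorics to Kingman's theorem.

\end{document}
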